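\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{observation}[Th]{Observation}
\theoremstyle{definition}
\newtheorem{DEF}[Th]{Definition}
\newcommand{\rS}{\mathrm S^1_2}
\newcommand{\rU}{\mathrm U^1_2}
\newcommand{\rV}{\mathrm V^1_2}
\newcommand{\LI}{\mathrm{LI}}
\newcommand{\GLI}{\mathrm{GLI}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\last}{\mathrm{last}}

\begin{document}
\title{On the strength of local improvement on grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the strength of the rectangular local improvement principle with a
constant number of sweeps, a case left open by Beckmann and Buss. One sweep
was known to be provable in the polynomial space theory $\rU$, and
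logarithmically many sweeps were known to be complete for the NP search
problems of the exponential time theory $\rV$. We show that two sweeps are
already complete, and that in three dimensions one sweep is.

The proof works with proof notations. The first sweep unfolds an implicitly
given refutation and finds a short notation for a false sub-derivation. The
second sweep is a local search through that sub-derivation. As an
application, Frege polynomially simulates extended Frege if and only if it
has polynomial size refutations of the formulae describing two sweeps of a
square grid.
\end{abstract}

\section{Introduction and Related Work}

Buss' second order theories $\rU$ and $\rV$ \cite{Buss86} formalise reasoning
with polynomial space and exponential time concepts. It is unknown whether
they prove the totality of the same NP search problems. This question is a
uniform counterpart of the question whether Frege proofs simulate extended
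Frege proofs.

Ko{\l}odziejczyk, Nguyen and Thapen \cite{KNT11} gave it a combinatorial form
by introducing \emph{local improvement principles}. The vertices of an
exponentially large acyclic graph carry labels, and labels carry scores. The
graph is swept forwards, then backwards, and so on. At each visit a label is
replaced by one of higher score, and the replacement is guaranteed to preserve
a local well-formedness condition. As scores are bounded, the guarantee must
fail somewhere. The search task is to find such a place.

The strength of this task depends on the graph and on the number of sweeps.
The main results are the following.
\begin{itemize}
\item On general graphs it is complete for the NP search problems of $\rV$
\cite{KNT11}, even with one sweep \cite{BB14}.
\item On paths it is complete for those of $\rU$ with logarithmically many
sweeps \cite{KNT11}, and it remains provable in $\rU$ with any number
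\cite{BB14}.
\item On rectangular grids it is provable in $\rU$ with one sweep, and
complete for $\rV$ with logarithmically many sweeps \cite{BB14}.
\end{itemize}
Beckmann and Buss left open what happens on rectangular grids between these
two bounds, in particular for a constant number of sweeps. To our knowledge
the question has not been answered since. Our main result,
Corollary~\ref{cor:main}, implies the following statement.
\begin{quote}
Local improvement on rectangular grids with two sweeps is many-one complete
for the provably total NP search problems of $\rV$. The reductions are
provably correct in $\rS$, and they relativise.
\end{quote}
In three dimensions a single sweep suffices. So every combination of dimension
and number of sweeps is now either complete for $\rV$ or provable in $\rU$. We
do not separate the two theories. We show that if their search problems
differ, then the second sweep of a rectangle witnesses the difference.

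\bigskip

Our method resembles the work of Aehlig and Beckmann on cut-reduction
\cite{AB10}, which builds on Mints \cite{Mints78} and Buchholz
\cite{Buchholz91}. There, a large derivation is only accessed through
notations, and repetition rules keep all operations local. A sub-derivation
has a short notation even where the derivation as a whole is far too large to
write down. Search problems are then obtained by descending along false
formulae, computing each step from a notation.

We proceed as follows. First we turn an instance of local improvement
into a notation system for a refutation whose lines mention boundedly many
values. The first sweep unfolds this refutation. Its inferences are placed on
the diagonal of the grid, as in the usual planar layout of a circuit, and all
other cells perform repetitions.

An inference is sound only if different copies of a value agree. The proof
that two copies agree runs around a rectangle of the grid. There are
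exponentially many such rectangles, they overlap, and a label has no room for
all that pass around it. So we do not unfold these proofs. When two copies
differ, the first sweep merely emits a \emph{notation} for the one proof whose
conclusion is false. This notation consists of three indices and two values.
It reaches the last vertex, and from there the second sweep hands it to every
cell. Each cell computes from it which false line, if any, it is responsible
for. The descent ends in a contradiction inside a single label.

\bigskip

The same construction has a propositional reading. It gives a family of
formulae over a planar grid that is complete for extended Frege over Frege,
with polynomial overhead (Theorem~\ref{th:frege}). Combinatorial tautologies
with this property were first given by Avigad \cite{Avigad98}. Beckmann and
Buss \cite{BB17} characterise the search problems of $\rU$ and $\rV$ by the
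task of finding errors in implicitly given Frege and extended Frege proofs.
The notation systems of Section~\ref{sec:notations} are a narrow, semantic
relative of the latter task. Pudl\'ak and Thapen \cite{PT26} have recently
applied cut-elimination to implicitly given proofs in order to characterise
quantified propositional calculi.

\section{Local improvement}

We write $[n]$ for $\{0,\dots,n-1\}$. Numbers are given in binary. The data of
an instance of a search problem are computed in polynomial time from an input,
possibly with an oracle. A \emph{many-one reduction} maps instances to
instances, and solutions back to solutions, in polynomial time.

\begin{DEF}
An \emph{instance of $\LI$} is given by
\begin{itemize}
\item a set $[a]$ of vertices, with a function listing for each $x$ its
\emph{predecessors} $y<x$ and its \emph{successors} $y>x$, whose number is
bounded by a fixed constant;
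\item a set $[b]$ of labels and a \emph{score} function
$\score\colon[b]\to[c]$;
\item an \emph{initial labelling} $E\colon[a]\to[b]$;
\item a predicate $\wf(x,\lambda)$ and an \emph{improvement function}
$I(x,\lambda)\in[b]$, where $\lambda$ is a labelling of $N(x)$.
\end{itemize}
Here $N(x)$ consists of $x$, its predecessors and its successors. We put
$N^2(x):=\bigcup_{y\in N(x)}N(y)$. Labellings of larger sets are restricted
tacitly.
\end{DEF}

\begin{DEF}
A labelling $\lambda$ of $N^2(x)$ is \emph{well-formed around $x$} if
$\wf(y,\lambda)$ holds for all $y\in N(x)$. It is \emph{$s$-ready at $x$} if
$x$ has score $s$ and
\begin{itemize}
\item for even $s$, all predecessors of $x$ have score $s+1$ and all
successors have score $s$;
\item for odd $s$, all successors of $x$ have score $s+1$ and all predecessors
have score $s$.
\end{itemize}
A \emph{solution} is one of the following.
\begin{enumerate}
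\item[(L1)] Vertices $x,y$ with $y\in N(x)$ and $x\notin N(y)$.
\item[(L2)] A vertex $x$ such that $\score(E(x))\ne0$ or $\wf(x,E)$ fails.
\item[(L3)] A triple $(x,s,\lambda)$, with $\lambda$ $s$-ready at $x$ and
well-formed around $x$, such that $\ell:=I(x,\lambda)$ does not have score
$s+1$, or $\lambda[x\mapsto\ell]$ is not well-formed around $x$.
\end{enumerate}
\end{DEF}

\begin{DEF}
$\GLI(m,k)$ is the restriction of $\LI$ to $c=k+1$ and to graphs
$[a_1]\times\dots\times[a_m]$ in which an edge increases one coordinate by
one. Vertices are numbered lexicographically.
\end{DEF}

So $\GLI(1,k)$ and $\GLI(2,k)$ are the linear and the rectangular principle,
usually called LLI and RLI. Note that our parameter $k$ counts sweeps, and is
one less than the number of scores. We use the following result.

\begin{Th}[\cite{KNT11,BB14}]\label{th:known}
$\rV$ proves that $\LI$ is total. Every NP search problem that is provably
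total in $\rV$ is many-one reducible to $\LI$, provably in $\rS$. Both
statements hold in the presence of oracles.
\end{Th}

\section{Notation systems for narrow refutations}\label{sec:notations}

Each step of our refutations defines one value and asserts something about
this value and boundedly many earlier ones. Fix a constant $d$.

\begin{DEF}
A \emph{notation system} is given by a set $[T]$ of \emph{steps}, a set $[B]$
of \emph{values}, and the following data for each step $t$.
\begin{itemize}
\item A set $P(t)\subseteq[t]$ of at most $d$ \emph{premises}. A \emph{record
for $t$} is a map $R\colon P(t)\cup\{t\}\to[B]$. We write $R[q]$ for its entry
at $q$.
\item A function $f_t\colon[B]^{P(t)}\to[B]$.
\item A predicate singling out the \emph{valid} records for $t$.
\end{itemize}
No record for $T-1$ is valid.
\end{DEF}

The set $P(t)$ names the immediate sub-derivations, $f_t$ is the last
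inference, and validity is the formula derived.

\begin{DEF}
A \emph{premise family for $t$} assigns to each $p\in P(t)$ a valid record
$R_p$ for $p$. It is \emph{coherent} if
\[
R_p[q]=R_q[q]\qquad\text{whenever } p,q\in P(t)\text{ and }q\in P(p).
\]
Its \emph{conclusion} is the record $R$ for $t$ given by
\[
R[p]:=R_p[p]\quad(p\in P(t)),\qquad R[t]:=f_t\big((R_p[p])_{p\in P(t)}\big).
\]
A \emph{fault at $t$} is a coherent premise family for $t$ whose conclusion is
not valid.
\end{DEF}

\begin{observation}
Every notation system has a fault.
\end{observation}
\begin{proof}
Otherwise define $R_t$ recursively as the conclusion of $(R_p)_{p\in P(t)}$.
By induction these families are coherent and all $R_t$ are valid. This is
impossible for $t=T-1$.
\end{proof}

\section{A notation system for local improvement}

\begin{lem}\label{lem:LI}
$\LI$ is many-one reducible to the problem of finding a fault, with $d$
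depending only on the degree bound.
\end{lem}
\begin{proof}
Let $T:=(c-1)a+1$ and $B:=b$. Write a step as $t=sa+r$ with $r<a$. We say that
$t$ belongs to sweep $s$ and visits the vertex $x(t)$, where $x(t):=r$ for
even $s$ and $x(t):=a-1-r$ for odd $s$. Let $\last(z,t)$ be the greatest
$t'<t$ with $x(t')=z$, if there is one. It is computable by elementary
arithmetic.

With $x:=x(t)$, let $P(t)$ consist of those $\last(z,t)$, $z\in N^2(x)$, which
are defined. A record $R$ for $t$ yields two labellings of $N^2(x)$:
\[
\lambda^-_R(z):=\begin{cases}
R[\last(z,t)]&\text{if $\last(z,t)$ is defined,}\\
E(z)&\text{otherwise,}
\end{cases}
\qquad
\lambda^+_R:=\lambda^-_R[x\mapsto R[t]].
\]
The first depends only on the entries at premises, so we can let $f_t$ return
$I(x,\lambda^-_R)$. Call $R$ valid if $\score(R[t])=s+1$ and $\lambda^+_R$ is
well-formed around $x$. For $t=T-1$ we have $s+1=c$, so no record is valid.

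Let $(R_p)_p$ be a fault at $t$, with conclusion $R$, and put
$\lambda:=\lambda^-_R$. If a vertex of $N(x)$ gives a solution of type (L1) or
(L2), we output it. Otherwise we show that $\lambda$ is $s$-ready at $x$ and
well-formed around $x$. As $R$ is not valid, $(x,s,\lambda)$ is then a
solution of type (L3).

Let $z\in N(x)$. The score of $\lambda(z)$ is the number of visits to $z$
before $t$. Indeed, if there was none, then $\lambda(z)=E(z)$ has score $0$.
Otherwise this follows from the validity of $R_{\last(z,t)}$. The number of
visits is $s+1$ if $z$ comes before $x$ in sweep $s$, and $s$ otherwise. Hence
$\lambda$ is $s$-ready.

Let $y\in N(x)$. If no vertex of $N(y)$ was visited before $t$, then $\lambda$
agrees with $E$ on $N(y)$, and $\wf(y,\lambda)$ holds. Otherwise let $p$ be
the last such visit. Then $p\in P(t)$. Since $x(p)\in N(y)$, we have
$y\in N(x(p))$, so $N(y)\subseteq N^2(x(p))$ and $\wf(y,\lambda^+_{R_p})$
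holds. It remains to see that $\lambda^+_{R_p}$ and $\lambda$ agree on $N(y)$.
At $x(p)$ both give $R_p[p]$. At any other $z\in N(y)$ we have
$\last(z,p)=\last(z,t)$ by the choice of $p$. If this is undefined, both give
$E(z)$. If it is a step $q$, then $q\in P(p)\cap P(t)$, and coherence gives
$R_p[q]=R_q[q]=\lambda(z)$.
\end{proof}

\section{Unfolding a notation system on the grid}

Fix a notation system. The \emph{cells} are the pairs
$(i,j)\in[T]\times[T]$, with column $i$ and row $j$, ordered componentwise.
The predecessors of $(i,j)$ are its west neighbour $W=(i-1,j)$ and its south
neighbour $S=(i,j-1)$, as far as they exist. A cell is \emph{upper} if
$i\le j$. The \emph{corner} is $(T-1,T-1)$.

Step $t$ will be carried out at $(t,t)$. Row $t$ collects its premises, and
column $t$ repeats its result.

\begin{DEF}
An \emph{alarm} is a tuple $\pi=(t,p,q,u,w)$, where $p,q\in P(t)$,
$q\in P(p)$, and $u\neq w$ are values. Its \emph{origin} is $t$. An
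\emph{item} is a record or an alarm.

The \emph{content} of an upper cell $(i,j)$ is a pair $(v,g)$, where $v$ is an
item and $g$ maps $P(j)\cap\{0,\dots,i\}$ to items. All other cells have empty
content.
\end{DEF}

We write $(v_W,g_W)$ and $(v_S,g_S)$ for the contents of the predecessors. For
$i=0$ we put $g_W:=\emptyset$ and regard the statement ``$v_W$ is an alarm''
as false.

\begin{DEF}
The \emph{computed content} $(v,g)$ of an upper cell $(i,j)$ is defined from
the contents of its predecessors.

\smallskip\noindent
\textbf{Case 1.} $i<j$. Let $v:=v_S$. Let $g:=g_W\cup\{i\mapsto v\}$ if
$i\in P(j)$, and $g:=g_W$ otherwise.

\smallskip\noindent
\textbf{Case 2.} $i=j$ and $v_W$ is an alarm. Let $v:=v_W$ and $g:=g_W$.

\smallskip\noindent
\textbf{Case 3.} $i=j$ and $v_W$ is not an alarm. Let $g:=g_W$. If $g$ is not
a premise family for $i$, the computed content is undefined. If it is a
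coherent one, let $v$ be its conclusion. Otherwise take the least pair $(p,q)$
violating coherence, and let
\[
v:=\big(i,\;p,\;q,\;g(p)[q],\;g(q)[q]\big).
\]
In this last situation we say that the alarm $v$ is \emph{raised} at $(i,i)$.
\end{DEF}

\begin{DEF}
An upper cell $(i,j)$ is \emph{correct} if its content $(v,g)$ is its computed
content and the following hold.
\begin{enumerate}
\item[(I1)] $v$ is a valid record for $i$, or an alarm of origin at most $i$.
\item[(I2)] If $v_W$ is an alarm, or $v$ is an alarm of origin less than $i$,
then $v=v_W$.
\item[(I3)] If $v$ is a record, then $g(p)$ is a valid record for $p$, for
every $p$ in the domain of $g$.
\end{enumerate}
Any other cell is correct if its content is empty.
\end{DEF}

Correctness depends only on the contents of a cell and of its predecessors.

\begin{observation}\label{obs:raised}
If the corner is correct, its item $v$ is an alarm. If $(t,t)$ and its
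predecessors are correct, and the item $v$ at $(t,t)$ is an alarm of origin
$t$, then it is raised there.
\end{observation}
\begin{proof}
The first assertion holds by (I1), as no record for $T-1$ is valid. For the
second, (I1) at $W$ excludes Case 2.
\end{proof}

\begin{lem}\label{lem:forward}
Assume that the predecessors of a cell $z$ are correct. Then the computed
content $(v,g)$ of $z$ is defined. It makes $z$ correct, unless $z=(t,t)$ and
$g$ is a fault at $t$.
\end{lem}
\begin{proof}
Only upper cells $z=(i,j)$ need an argument.

\smallskip\noindent
\textbf{Case 1.} As $v=v_S$ and $S$ lies in the same column, (I1) is inherited
from $S$. For (I2) we may assume $i>0$. Let $D:=(i-1,j-1)$. Correctness of $W$
gives $v_W=v_D$, and $D$ is the west neighbour of $S$. So (I2) at $z$ is the
same statement as (I2) at $S$. For (I3), let $v$ be a record. If $i>0$, then
$v_W$ is a record by (I2), so the entries of $g_W$ are valid by (I3) at $W$. A
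new entry $g(i)=v$ is valid by (I1).

\smallskip\noindent
\textbf{Case 2.} (I1) follows from (I1) at $W$. (I2) holds by definition, and
(I3) is void.

\smallskip\noindent
\textbf{Case 3.} If $i=0$, then $P(i)$ is empty. Otherwise $g_W$ has domain
$P(i)$ and consists of valid records, by (I3) at $W$. So $g$ is a premise
family, the computed content is defined, and (I3) holds. If $v$ is an alarm,
its origin is $i$, so (I2) is void. Finally, (I1) can only fail if $g$ is
coherent and its conclusion is not valid.
\end{proof}

\section{Alarms as notations}

An alarm says that the value of step $q$ has arrived at step $t$ in two
versions: as $u$ by way of step $p$, and as $w$ directly. We now describe the
refutation of this assertion which the alarm denotes. Below, an equation
$X[q]=u$ includes the statement that $X$ is a record with an entry at $q$.

\begin{DEF}\label{def:claims}
Let $\pi=(t,p,q,u,w)$ be an alarm, so $q<p<t$. The \emph{segments} of $\pi$
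and their \emph{claims} are as follows. Each segment runs west or south, and
includes both of its ends.
\[
\begin{array}{c|c|c|c|c}
\text{segment}&\text{first cell}&\text{last cell}&\text{claim}&\text{parent}\\
\hline
1&(T-1,T-1)&(t,T-1)&v=\pi&\text{none}\\
2&(t,T-1)&(t,t)&v=\pi&1\\
3&(t,t)&(p,t)&g(p)[q]=u&2\\
4&(p,t)&(p,p)&v[q]=u&3\\
5&(p,p)&(q,p)&g(q)[q]=u&4\\
6&(t,t)&(q,t)&g(q)[q]=w&2\\
7&(q,t)&(q,p)&v[q]=w&6
\end{array}
\]
We say that $\pi$ \emph{holds at} a cell if the content of the cell satisfies
the claims of all segments through it. The \emph{meeting cell} of $\pi$ is
$m(\pi):=(q,p)$.
\end{DEF}

All segments consist of upper cells, and each segment starts where its parent
ends. Whether $\pi$ holds at a cell is decidable in polynomial time from
$\pi$, the cell and its content.

\begin{lem}\label{lem:backward}
Let $\pi$ be an alarm, and let all cells of $N(z)$ be correct. Assume that
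$\pi$ holds at the successors of $z$, and that $v=\pi$ if $z$ is the corner.
Then $\pi$ holds at $z$, and $z\neq m(\pi)$.
\end{lem}
\begin{proof}
We go through the segments containing $z=(i,j)$ in increasing order.

Assume first that $z$ is not the first cell of the segment. Then the claim
holds at the preceding cell $z'$ of the segment, which is a successor of $z$.
\begin{itemize}
\item Segment 1. Here $z'=(i+1,j)$, and its item $\pi$ has origin $t<i+1$. By
(I2) at $z'$, the item of $z$ is $\pi$ too.
\item Segments 2, 4 and 7. Here $z'=(i,j+1)$ is off the diagonal, so it has
the same item $v$ as $z$.
\item Segments 3, 5 and 6. Here $z'=(i+1,j)$, and its map $g$ extends that of
$z$. The argument of $g$ in the claim belongs to $P(j)$ and is at most $i$. So
it already lies in the domain at $z$.
\end{itemize}

Now assume that $z$ is the first cell of the segment. For segment 1 the claim
is a hypothesis. Otherwise we already know the claim of the parent at $z$.
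\begin{itemize}
\item Segment 2 has the same claim as its parent.
\item Segments 3 and 6. By Observation~\ref{obs:raised}, $\pi$ is raised at
$(t,t)$. Hence $g(p)[q]=u$ and $g(q)[q]=w$.
\item Segments 4 and 7. As $p,q\in P(t)$, we have $g(p)=v$ at $(p,t)$ and
$g(q)=v$ at $(q,t)$.
\item Segment 5. The item $v$ at $(p,p)$ is a record, so it is the conclusion
of $g$. As $q\in P(p)$, we get $g(q)[q]=v[q]=u$.
\end{itemize}

Thus $\pi$ holds at $z$. If $z=(q,p)$, then $g(q)=v$, because $q\in P(p)$. The
claims of segments 5 and 7 then give $u=v[q]=w$, which is impossible.
\end{proof}

\section{Search problems defined by notation systems}

\subsection{Two sweeps in two dimensions}

\begin{Th}[and Definition]\label{th:two}
Finding a fault is many-one reducible to $\GLI(2,2)$. More precisely, we
define an instance on $[T]\times[T]$ all of whose solutions have the form
$((t,t),0,\lambda)$, where the computed content of $(t,t)$ contains a fault at
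$t$.
\end{Th}
\begin{proof}
There is one label of score $0$, which is the initial label of every cell. A
label of score $1$ consists of a content. A label of score $2$ consists of a
content and an alarm, called its \emph{plan}. Let $\wf(z,\lambda)$ state that
the label of $z$ has this form, and that the following hold.
\begin{enumerate}
\item[(W1)] If $z$ has score at least $1$, then so have its predecessors, and
$z$ is correct.
\item[(W2)] If $z$ has score $2$ and plan $\pi$, then its successors have
score $2$ and plan $\pi$, the alarm $\pi$ holds at $z$, and $z\not\le m(\pi)$.
\end{enumerate}
On a $0$-ready labelling, $I$ returns the computed content with score $1$. On
a $1$-ready labelling, it keeps the content, raises the score to $2$, and adds
a plan. At the corner the plan is the item $v$. Elsewhere it is the plan of
the first successor. Where these instructions do not apply, $I$ returns the
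initial label.

There are no solutions of type (L1) or (L2). Let $\lambda$ be $s$-ready at
$z=(i,j)$ and well-formed around $z$.

\smallskip\noindent
\textbf{Case 1.} $s=0$. The successors of $z$ have score $0$, and its
predecessors have score $1$. So their well-formedness does not depend on the
label of $z$. The predecessors are correct by (W1). By
Lemma~\ref{lem:forward}, the new label is well-formed at $z$ unless we have
found a fault.

\smallskip\noindent
\textbf{Case 2.} $s=1$. The predecessors have score $1$, so their
well-formedness does not depend on the label of $z$. That of the successors
depends only on the content of $z$ and on its score being at least $1$.
Neither changes, and (W1) at $z$ is preserved for the same reason. It remains
to prove (W2) at $z$.

All cells of $N(z)$ are correct by (W1). The new plan $\pi$ is an alarm, by
Observation~\ref{obs:raised} at the corner and by well-formedness of a
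successor elsewhere. If $z$ has two successors, then $(i+1,j+1)$ is a
successor of both, so their plans coincide by (W2). Hence every successor of
$z$ has plan $\pi$, and $\pi$ holds there. By Lemma~\ref{lem:backward}, $\pi$
holds at $z$ and $z\ne m(\pi)$. If $z\le m(\pi)$, then some successor of $z$
is also $\le m(\pi)$, contradicting (W2) at that successor. So this case
yields no solution.

\smallskip\noindent
\textbf{Case 3.} $s=2$. No label has score $3$, so $z$ has no predecessors.
Thus $z=(0,0)$, which is $\le m(\pi)$ for every $\pi$. This contradicts (W2)
at $z$, so the case does not occur.

\smallskip
A label consists of boundedly many steps and values, and $\wf$ and $I$ are
polynomial time computable from the notation system.
\end{proof}

\subsection{One sweep in three dimensions}

With a third dimension there is room to unfold all the denoted refutations,
one in each layer. We then read them from the meeting cell upwards.

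\begin{Th}\label{th:three}
Finding a fault is many-one reducible to $\GLI(3,1)$.
\end{Th}
\begin{proof}
Number the triples $(t,p,q)\in[T]^3$ by $1,\dots,T^3$. The grid is
$[T]\times[T]\times[T^3+2]$, and the third coordinate is called the layer.
Layer $k$ is \emph{active} if $k$ is the number of a triple $(t,p,q)$ with
$p,q\in P(t)$ and $q\in P(p)$. The \emph{cone} of such a layer consists of its
cells $(i,j)\ge(q,p)$.

The initial label has score $0$ and is always well-formed. A label of score
$1$ consists of a content and a register $\sigma\in[B]\cup\{\bot\}$. It is
well-formed at $z=(i,j,k)$ if the following hold.
\begin{enumerate}
\item[(a)] The predecessors of $z$ have score $1$, and $z$ is correct within
its layer.
\item[(b)] If $k>0$, then $z$ has the same content as $z^-:=(i,j,k-1)$.
\item[(c)] If layer $k$ is active and $z$ is in the cone, then $\sigma$ equals
the register of each predecessor in the cone. Moreover, for each of the
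segments 3 to 7 through $(i,j)$, if the item occurring in its claim is a
record, then the entry of that record at $q$ is $\sigma$.
\item[(d)] If $i=j$ and $v$ is an alarm of origin $i$, then the number of its
triple exceeds $k$.
\item[(e)] If $k=T^3+1$ and $i\le j$, then $v$ is a record.
\end{enumerate}
Note that the segments depend only on the triple.

The improvement function takes the computed content in layer $0$, and copies
the content of $z^-$ otherwise. At $(q,p)$ in an active layer it puts
$\sigma:=v[q]$ if $v$ is a record, and $\sigma:=\bot$ if not. Elsewhere in the
cone it copies $\sigma$ from a predecessor in the cone. Outside the cone it
puts $\sigma:=\bot$.

Let $\lambda$ be $0$-ready at $z$ and well-formed around $z$. As before, only
well-formedness at $z$ is affected by the new label.

Condition (b) holds by definition. In layer $0$, (a) holds by
Lemma~\ref{lem:forward}, unless we have found a fault. In later layers, $z$
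and its west and south neighbours have the same contents as $z^-$ and its west
and south neighbours, by (b). So $z$ is correct because $z^-$ is.

For (c), if both $W$ and $S$ are in the cone, then so is $(i-1,j-1)$, and
their registers agree. The segments 3 to 7 lie in the cone. Along each of them
the item in question does not change, so the assertion passes from a
predecessor on the segment to $z$. It remains to consider their last cells.
At $(q,p)$ we have $g(q)=v$, so the assertions for segments 5 and 7 hold by
the choice of $\sigma$. At $(q,t)$ we have $g(q)=v$, so that for segment 6
follows from that for 7. At $(p,p)$, if $v$ is a record, then it is the
conclusion of $g$, so $v[q]=g(q)[q]=\sigma$ by segment 5. This gives the
assertion for segment 4. At $(p,t)$ we have $g(p)=v$, so that for segment 3
follows from that for 4.

Condition (d) is trivial for $k=0$. For $k>0$, the number of the triple is at
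least $k$, by (d) at $z^-$. Suppose that it equals $k$. The alarm is raised at
$(t,t)$ by Observation~\ref{obs:raised}, so $g(p)$ and $g(q)$ are records that
differ at $q$. This contradicts (c) for segments 3 and 6.

Off the diagonal, (e) is inherited from $S$. On the diagonal, $v_W$ is not an
alarm, by (e) at $W$. So an alarm $v$ would have origin $i$, which (d)
excludes in the last layer.

Finally, if $\lambda$ is $1$-ready at $z$, then $z$ has no successors, as no
label has score $2$. So $z$ is the corner of the last layer. There (e)
contradicts Observation~\ref{obs:raised}, so $\lambda$ is not well-formed at
$z$. Hence every solution contains a fault.
\end{proof}

\subsection{NP search problems of $\rV$}

\begin{cor}\label{cor:main}
Let $m\ge2$ and $k\ge1$, with $(m,k)\neq(2,1)$. Then $\GLI(m,k)$ is many-one
complete for the provably total NP search problems of $\rV$, provably in
$\rS$, with or without oracles. The number $k$ may also depend on the input.
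\end{cor}
\begin{proof}
$\GLI(m,k)$ is a special case of $\LI$, so it is provably total in $\rV$. For
hardness, compose Theorem~\ref{th:known} and Lemma~\ref{lem:LI} with
Theorem~\ref{th:two} or Theorem~\ref{th:three}. Additional dimensions can be
given length one, and additional scores can be left unused.

The proofs of our reductions are case distinctions about boundedly many cells
and steps, together with the arithmetic of the function $\last$. They concern
only polynomial time functions and treat the given instance as a black box.
So they can be carried out in $\rS$, and they relativise.
\end{proof}

The remaining problems $\GLI(1,k)$ and $\GLI(2,1)$ are provably total in $\rU$
\cite{BB14}. We also obtain that $\rV$ is $\forall\Sigma^b_1$-conservative
over $\rU$ if and only if $\rU$ proves that $\GLI(2,2)$ is total.

\subsection{Frege and extended Frege}

We use Frege and extended Frege systems in the sense of Cook and Reckhow
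\cite{CR79}.

\begin{DEF}
Consider the grid $[n]\times[n]$ with labels $[b]$, scores
$\score(\ell):=\ell\bmod3$, and initial label $0$. The CNF $G_{n,b}$ has
variables $w_{z,\lambda}$ and $r_{z,\lambda,\ell}$, for cells $z$, labellings
$\lambda$ of $N(z)$, and labels $\ell$. They stand for $\wf(z,\lambda)$ and
for $I(z,\lambda)=\ell$. It has a unit clause $w_{z,\lambda}$ for each $z$,
with $\lambda$ constantly $0$. For each $s\le2$ and each labelling $\lambda$
of $N^2(z)$ that is $s$-ready at $z$, it also has the clauses
\begin{align}
\bigwedge_{y\in N(z)}w_{y,\lambda}
 &\ \to\ \bigvee_{\score(\ell)=s+1}r_{z,\lambda,\ell}\,,\label{eq:total}\\
r_{z,\lambda,\ell}\land\bigwedge_{y\in N(z)}w_{y,\lambda}
 &\ \to\ w_{y',\lambda[z\mapsto\ell]}
 \qquad(y'\in N(z),\ \score(\ell)=s+1).\label{eq:preserve}
\end{align}
\end{DEF}

As $N^2(z)$ has at most $13$ elements, the size of $G_{n,b}$ is polynomial in
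$n+b$.

\begin{Th}\label{th:frege}
Frege simulates extended Frege with polynomial increase in size if and only if
the formulae $G_{n,b}$ have Frege refutations of size polynomial in $n+b$.
\end{Th}
\begin{proof}
For the forward direction it suffices to refute $G_{n,b}$ in extended Frege.
Visit the cells in lexicographic order and then in the reverse order.
Introduce extension variables stating that cell $z$ has label $\ell$ after
$\tau$ visits, for $\tau\le2n^2$. A visit to $z$ assigns the least label
$\ell$ of the next score for which $r_{z,\lambda,\ell}$ holds, where $\lambda$
is the current labelling. For each $\tau$ in turn we derive that every cell
has exactly one label, that it has the expected score, and that the variables
$w$ of the current labelling hold. Each visit is handled by a case distinction
over at most $b^{13}$ labellings, using \eqref{eq:total} and
\eqref{eq:preserve}. At the end the labelling is $2$-ready at $(0,0)$, and the
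disjunction in \eqref{eq:total} is empty.

For the converse, let an extended Frege proof of $\varphi$ be given. Take an
atom $y_\chi$ for each sub-formula $\chi$ of $\varphi$. For each truth
assignment to these atoms we define a notation system with values $0,1$. Its
steps are of three kinds, in this order.
\begin{itemize}
\item There is a step $\langle\chi\rangle$ for each sub-formula $\chi$ of a
line of the proof. If $\chi$ is compound, its premises are the steps of the
immediate sub-formulae, and $f$ applies the main connective. If $\chi$ is an
extension variable, its premise is the step of the defining formula, whose
value $f$ copies. For any other variable, $f$ returns $y_\chi$ if $\chi$
occurs in $\varphi$, and $0$ otherwise. These steps can be ordered so that
premises come first. A record is valid if its own entry is obtained from the
others by $f$ and, if $\chi$ is a sub-formula of $\varphi$, equals $y_\chi$.
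\item There is a step for each line $\chi$, with $f=0$. The line is obtained
by an instance of a schematic rule or of the extension axiom. The premises are
the steps of the lines used, and the steps $\langle\eta\rangle$ for the
instances $\eta$ of all sub-formulae of the scheme. A record is valid if its
entry at $\langle\chi\rangle$ is $1$.
\item The last step has $f=0$. Its premises are $\langle\varphi\rangle$ and
the step of the line $\varphi$.
\end{itemize}
The number of premises is bounded by a constant depending on the Frege system.

There is no fault at the step of a line. Indeed, a coherent premise family
gives values to the instances $\eta$ which respect the connectives of the
scheme and make the lines used true. In the case of an extension axiom, it
gives the variable the value of its defining formula. So the line itself gets
value $1$. A fault at $\langle\chi\rangle$ is only possible if $\chi$ is a
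compound sub-formula of $\varphi$, and $y_\chi$ differs from the result of
applying its main connective to the atoms of its immediate sub-formulae. A
fault at the last step is only possible if $y_\varphi$ is true. Hence for each
step $t$ there is a formula $H_t$ of constant size whose truth excludes a
fault at $t$. It is $\top$, or the defining equivalence for some $y_\chi$, or
$\neg y_\varphi$.

Apply Theorem~\ref{th:two}, with $n:=T$. Since there are only two values, the
labels can be coded in $[b]$ with $b=T^{O(1)}$, respecting the conventions on
scores and on the initial label. The coding does not depend on the atoms
$y_\chi$. At a cell $(i,j)$, the functions $\wf$ and $I$ consult $f$ and
validity only for the steps in $P(j)\cup\{i\}$. So they depend on a bounded
set of atoms, determined by the cell. Substitute for each $w_{z,\lambda}$ and
$r_{z,\lambda,\ell}$ a formula of constant size in these atoms which computes
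its intended value. For fixed $z$ and $\lambda$, all but boundedly many
$r_{z,\lambda,\ell}$ can be replaced by $\bot$.

After omitting disjuncts $\bot$, each substituted clause has constant size. An
assignment that falsifies it gives a solution at the cell $z$ of the clause.
By Theorem~\ref{th:two}, this requires $z=(t,t)$ and a fault at $t$. So the
clause is a tautology if $z$ is off the diagonal, and a consequence of $H_t$
if $z=(t,t)$. By implicational completeness it has a Frege derivation of
constant size, from $H_t$ in the second case. The omitted disjuncts can be
restored in polynomial size.

Finally, substitute $\chi$ for each $y_\chi$. The defining equivalences
acquire short Frege proofs, and $\neg y_\varphi$ becomes $\neg\varphi$. We
have derived a substitution instance of every clause of $G_{n,b}$ from
$\neg\varphi$, in polynomial size. Applying the same substitution to a
polynomial size Frege refutation of $G_{n,b}$, and using the deduction
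theorem, we obtain a polynomial size Frege proof of $\varphi$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AB10} K.~Aehlig and A.~Beckmann. On the computational complexity of
cut-reduction. \emph{Annals of Pure and Applied Logic} 161, 711--736, 2010.
Preprint on arXiv, 2007.

\bibitem{Avigad98} J.~Avigad. Plausibly hard combinatorial tautologies. In
\emph{Proof Complexity and Feasible Arithmetics}, DIMACS Series 39, AMS, 1998.

\bibitem{BB14} A.~Beckmann and S.~R. Buss. Improved witnessing and local
improvement principles for second-order bounded arithmetic. \emph{ACM
Transactions on Computational Logic} 15(1), 2014.

\bibitem{BB17} A.~Beckmann and S.~R. Buss. The NP search problems of Frege and
extended Frege proofs. \emph{ACM Transactions on Computational Logic} 18(2),
2017.

\bibitem{Buchholz91} W.~Buchholz. Notation systems for infinitary derivations.
\emph{Archive for Mathematical Logic} 30, 277--296, 1991.

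\bibitem{Buss86} S.~R. Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem{CR79} S.~A. Cook and R.~A. Reckhow. The relative efficiency of
propositional proof systems. \emph{Journal of Symbolic Logic} 44, 36--50,
1979.

\bibitem{KNT11} L.~A. Ko{\l}odziejczyk, P.~Nguyen and N.~Thapen. The provably
total NP search problems of weak second order bounded arithmetic. \emph{Annals
of Pure and Applied Logic} 162, 419--446, 2011.

\bibitem{Mints78} G.~E. Mints. Finite investigations of transfinite
derivations. \emph{Journal of Soviet Mathematics} 10, 548--596, 1978.

\bibitem{PT26} P.~Pudl\'ak and N.~Thapen. Quantified propositional calculi and
narrow implicit proofs. arXiv:2606.10535, 2026.

\end{thebibliography}
\end{document}
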